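\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem,booktabs}
\usepackage[round,authoryear]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\Var}{Var}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\zero}{\mathbf 0}
\newcommand{\FB}{\mathrm{FB}}
\title{The Price of Rationing by Advice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle
\begin{abstract}
\noindent
An advisor must keep voluntary use of a resource within a ceiling when the potential users hold private information. We determine how much this can cost. With $n$ agents and $k$ places, whenever advice can respect the ceiling at all, it can secure the fraction $\frac1k\sum_{j=1}^k\frac{j}{n-k+j}$ of first-best welfare, and no larger fraction can be guaranteed. The result covers every monotone linear environment, including noisy diagnoses and privately known preferences. Under scarcity the worst case is severe: harmful use may have to fill almost every place, although an advisor who observed beliefs would waste none. Spare capacity limits the damage. If advice can respect a ceiling of $k_0$, then advice with $k$ places does as well as authority with $k-k_0$, and this bound is asymptotically tight.
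\end{abstract}

\section{Introduction}

When a scarce resource is rationed by advice alone, how much of its value survives? An advisor may know a great deal about who would gain from use and still be unable to charge for the resource or withhold it. The people she advises have their own assessments, can misreport them, and can act against her recommendation. \citet{Kuwahara2026} shows that respecting a usage ceiling is then costly. When beliefs have full support, some harmful use is unavoidable, and optimal advice gives up some beneficial use. These results establish the sign of the cost. In the one instance solved there, the cost is about one percent of welfare. It remained unknown whether the cost is always a small correction or can absorb most of the resource's value.

Our main result identifies the exact worst case. Suppose that $n$ agents share $k$ places and that some advice respects the ceiling. Then the best such advice attains at least the fraction
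\begin{equation}
 \gamma_{n,k}=\frac1k\left(\frac kn+\frac{k-1}{n-1}+\dots+\frac1{n-k+1}\right)
 \label{eq:gamma}
\end{equation}
of the welfare of a fully informed planner with the power to assign use. For every $n$ and $k$, this constant is the best possible. It equals $1/n$ for a single place, and it is close to $(k+1)/(2n)$ whenever places are scarce. The worst case arises within Kuwahara's model, where an advisor who observed beliefs would attain first best. Elicitation alone can therefore destroy almost the entire surplus.

The guarantee holds well beyond that model. The advisor's diagnosis may be noisy, so that the agents know something she needs to learn. This matters in antibiotic prescribing, where physicians hold information that complements an algorithm's prediction \citep{RibersUllrich2024}. Benefits may also be real-valued and preferences private, as in the linear persuasion model of \citet{KMZL2017}. If the ceiling restricts only expected use, the limiting constant also holds for real-valued benefits and arbitrary private signals ordered by likelihood ratios.

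A second result measures the cost in places. Let $k_0$ be the lowest ceiling that advice can respect. With $k$ places, advice can give every type as much as any truthful assignment mechanism gives it with $k-k_0$ places. Authority is thus worth at most $k_0$ places. Under scarcity it can be worth essentially all of them: there are environments in which every feasible policy fills nearly $k_0$ places with users whom the resource harms. With no spare capacity, almost all use is then harmful, whatever the advisor's objective.

Why is there any guarantee? Agents close to certainty may be so hard to restrain that the set of feasible policies is very small, and we have no explicit description of that set. Our argument does not need one. Suppose a feasible policy gives some type less than it could receive from the places left over when all higher types use the resource. We keep the advice for the higher types and offer all the others harmless advice drawn from those leftover places. Made at the highest such type, this change preserves every incentive constraint and the realized ceiling. The result is a floor on each type's utility, and adding up the floors gives \eqref{eq:gamma}.

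\paragraph{Related literature.}
The closest work is \citet{Kuwahara2026}, from which we take the problem, the equilibrium concept, and the threshold description of incentives used in our worst-case constructions. We know of no earlier tight bound on the welfare cost of informational screening under a ceiling.

For one receiver with two actions, \citet{KMZL2017} and \citet{GuoShmaya2019} give conditions under which a sender gains nothing from eliciting private information. Our Theorem~\ref{thm:expected} borrows from the latter paper the idea of rearranging an action rule into intervals. \citet{CandoganStrack2023} find the largest possible gain from elicitation with more actions, and \citet{JiaWangXu2026} bound the loss from dividing the sender's information among separate sources. Those comparisons are between two forms of persuasion, whereas ours is between persuasion and assignment. \citet{SatoShirakawa2026} elicit beliefs without transfers when the designer controls the allocation.

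Harmful use works like a payment that nobody receives. When payments are burned but the designer can exclude agents, \citet{HartlineRoughgarden2008} show that the worst-case share of first-best welfare in a $k$-unit auction has order $1/(1+\log(n/k))$; see \citet{Ezra2026} for general environments. Under voluntary use we find order $k/n$. Pooling types to save on wasteful payments is a familiar device \citep{Myerson1981,McAfeeMcMillan1992}. Here the pool must also be obedient and fit within the ceiling. Comparing a weaker instrument with extra resources to a stronger one follows \citet{BulowKlemperer1996} and \citet{RoughgardenTardos2002}.

Section~\ref{sec:model} describes the environment. Section~\ref{sec:price} gives the exact price of advice, and Section~\ref{sec:places} expresses it in places. Section~\ref{sec:expected} treats expected ceilings. Section~\ref{sec:noisy} determines when a noisy advisor can respect a ceiling. Proofs are in the appendices.

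\section{The advisory environment}
\label{sec:model}

\subsection{Types, diagnoses, and payoffs}

Each of $n\ge2$ agents chooses between using a resource and forgoing it. Agent $i$ knows a \emph{type} $t_i\in T$, and the advisor knows a \emph{diagnosis} $s_i\in\mathcal S$ for each agent. The sets $T$ and $\mathcal S$ are real intervals. The pairs $(t_i,s_i)$ are independent with common law $\rho$. Both the type distribution $F$ and the conditional distributions $G(\cdot\mid t)$ of the diagnosis are atomless. For the diagnosis this is innocuous, because the advisor can break ties at random.

Nonuse pays zero. Use pays $u(t_i,s_i)$ in expectation, where $u$ is integrable under $\rho$ and under each $G(\cdot\mid t)$. An \emph{option} is a Borel function $x:\mathcal S\to[0,1]$ giving a use probability for each diagnosis. Its value to type $t$ is
\[
 U(t;x)=\int u(t,s)\,x(s)\,G(ds\mid t).
\]
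The constant options $\zero$ and $\one$ mean never and always using the resource.

\begin{assumption}[Monotonicity]
\label{ass:mono}
The payoff $u$ is nondecreasing in both arguments, and $G(\cdot\mid t)$ is nondecreasing in $t$ in the sense of first-order stochastic dominance.
\end{assumption}

\begin{assumption}[Linearity]
\label{ass:lin}
For every option $x$, the value $U(t;x)$ is affine and nondecreasing in $t$.
\end{assumption}

The following three environments satisfy both assumptions.

\begin{example}[Decisive diagnosis]
\label{ex:binary}
The type $t\in(0,1)$ is the probability of being \emph{suitable}. Use pays $u_+>0$ to a suitable agent and $-u_-<0$ to an unsuitable one. The advisor observes suitability, which we encode by drawing $s$ uniformly from $(1/2,1)$ or from $(0,1/2)$. When $F$ has full support on $(0,1)$, this is the model of \citet{Kuwahara2026}, and we call it a \emph{binary environment}.
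\end{example}

\begin{example}[Noisy diagnosis]
\label{ex:noisy}
Types and payoffs are as in Example~\ref{ex:binary}, but the advisor observes only a test result. It has density $f_1$ for suitable agents and $f_0$ for unsuitable ones, with $f_1/f_0$ nondecreasing. Then $u(t,s)$ is the posterior expected payoff, and
$U(t;x)=u_+t\int xf_1-u_-(1-t)\int xf_0$.
\end{example}

\begin{example}[Private preferences]
The type is independent of the diagnosis, and $u(t,s)=\omega(s)+t$ with $\omega$ nondecreasing. Each agent is a receiver as in \citet{KMZL2017}.
\end{example}

\subsection{Advice and the ceiling}

By the revelation principle \citep{Myerson1982}, we work with direct mechanisms. The advisor commits to a probability kernel from reports and diagnoses to recommendation vectors in $\{0,1\}^n$. Each agent sees only its own recommendation and remains free to take either action. Averaging over truthful opponents, report $r$ gives agent $i$ an option $x_{i,r}$. The mechanism is \emph{incentive compatible} if, for every $i$ and $F$-almost every $t$,
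\begin{equation}
 U(t;x_{i,t})\ge\max\{0,\;U(t;\one),\;U(t;x_{i,r}),\;U(t;\one-x_{i,r})\}
 \quad\text{for all }r\in T.
 \label{eq:IC}
\end{equation}
The last term corresponds to misreporting and then reversing the advice. For $1\le k<n$, the mechanism is \emph{feasible at ceiling $k$} if it is incentive compatible and at most $k$ agents are told to use the resource, almost surely under truthful reports.

Relabeling the agents uniformly at random averages their options. It preserves \eqref{eq:IC}, the ceiling, and expected totals. We may therefore take mechanisms to be symmetric and write $x_r$ for the common option.

\subsection{The assignment benchmark}

Welfare is $W=\E\sum_iu(t_i,s_i)a_i$, where $a_i\in\{0,1\}$ is agent $i$'s action. Let $u_{(j)}^+$ be the $j$th largest of the numbers $\max\{u(t_i,s_i),0\}$. A planner who observes all types and diagnoses and assigns use obtains
\[
 W^{\FB}(k)=\sum_{j=1}^k\E u_{(j)}^+.
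\]
In a binary environment, $S$ and $R$ denote the expected numbers of suitable and unsuitable users, so that $W=u_+S-u_-R$. We write $S^{\FB}=W^{\FB}(k)/u_+$.

\section{The price of advice}
\label{sec:price}

Say that one agent \emph{dominates} another if it has both the higher type and the higher diagnosis. Let
\begin{equation}
 C(t,s)=\rho\{(t',s'):t'\le t,\ s'\le s\},\qquad
 \beta(\eta)=\Pr\{\Bin(n-1,\eta)\le k-1\}.
 \label{eq:beta}
\end{equation}
An agent with $(t,s)$ dominates at least $n-k$ of the others with probability $h_t(s)=\beta(1-C(t,s))$. Its \emph{floor} is the value of using the resource in this event whenever use is beneficial:
\begin{equation}
 \underline U(t)=U(t;g_t),\qquad
 g_t(s)=h_t(s)\,1\{u(t,s)>0\}.
 \label{eq:floor}
\end{equation}

\begin{theorem}[The price of advice]
\label{thm:price}
Let Assumptions~\ref{ass:mono} and~\ref{ass:lin} hold, and suppose some mechanism is feasible at ceiling $k$.
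\begin{enumerate}[label=(\roman*),leftmargin=*]
\item There is a feasible mechanism that gives almost every type $t$ of every agent at least $\underline U(t)$.
\item Any such mechanism has welfare
\[
 W\;\ge\;\sum_{j=1}^k\frac{k-j+1}{n-j+1}\,\E u_{(j)}^+\;\ge\;\gamma_{n,k}\,W^{\FB}(k).
\]
\item The constant cannot be improved. For all $1\le k<n$ and $\gamma'>\gamma_{n,k}$, there is a binary environment in which feasible mechanisms exist and all of them have $W<\gamma'W^{\FB}(k)$.
\end{enumerate}
\end{theorem}

The constant satisfies $(k+1)/(2n)\le\gamma_{n,k}\le k/n$. If $n\to\infty$ and $k/n\to\kappa\in(0,1)$, it converges to
\begin{equation}
 \gamma(\kappa)=1+\frac{1-\kappa}{\kappa}\ln(1-\kappa).
 \label{eq:gammalimit}
\end{equation}
Table~\ref{tab:gamma} gives some values. Even a large group with places for half its members may keep only $1-\ln2\simeq31\%$ of first-best welfare.

\begin{table}[ht]
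\centering
\caption{The share of first-best welfare that advice can guarantee.}
\label{tab:gamma}
\begin{tabular}{lcccc}
\toprule
$(n,k)$ & $(2,1)$ & $(3,2)$ & $(10,5)$ & $(100,10)$\\
\midrule
$\gamma_{n,k}$ & $0.500$ & $0.583$ & $0.354$ & $0.057$\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{Why every type can be given its floor.}
The options $g_t$ cannot simply be offered as a menu, because agents would exaggerate their types. We start instead from an arbitrary feasible mechanism and let $\tau$ be the supremum of the types that receive less than their floors. Reports above $\tau$ keep their advice. Reports below $\tau$ form a pool whose members are served in order of diagnosis, after a place has been set aside for every higher report. Types above $\tau$ already receive their floors and do not want to join the pool. Types at or just below $\tau$ prefer the pool to every retained option, and linearity passes this preference down to all lower types.

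\paragraph{Why the floor can be all that remains.}
The following description is informal; Appendix~\ref{app:worst} gives the construction. Suppose that agents are almost surely suitable but that harm is very costly. An agent's belief odds then act as a valuation for use, and exposure to harm acts as a burned payment. The freedom to ignore advice limits how much exposure can be imposed. For valuations that are nearly uniform and suitably scaled, the ceiling can be met only by approximating an efficient auction. The agent with the $j$th highest valuation pays the $(k+1)$st, and on average keeps the fraction $(k-j+1)/(n-j+1)$ of its benefit. These are the terms of \eqref{eq:gamma}.

\paragraph{Why the loss is due to elicitation.}
In any binary environment with a feasible mechanism, an advisor who observed beliefs could attain first best with obedient advice \citep[Theorem~1(iii)]{Kuwahara2026}. This applies to the environments in part (iii). Hence $\gamma_{n,k}$ is also the exact worst-case ratio of private-belief welfare to observed-belief welfare in that model. Kuwahara's example has $(n,k)=(3,2)$ and retains about $99\%$. With the same numbers of agents and places, other beliefs and payoffs bring the ratio arbitrarily close to $7/12$.

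\section{The cost measured in places}
\label{sec:places}

The worst case occurs when advice can only just respect the ceiling. We now ask what spare places buy, and how many places screening can waste. An \emph{assignment mechanism} has binding recommendations. It is \emph{truthful} if its options $y_{i,r}$ satisfy $U(t;y_{i,t})\ge U(t;y_{i,r})$ for almost every $t$ and all $r$.

\begin{theorem}[The value of authority]
\label{thm:places}
Let $1\le k_0\le k<n$.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item Suppose some mechanism is feasible at ceiling $k_0$. Under Assumption~\ref{ass:lin}, for each truthful assignment mechanism with at most $k-k_0$ users, some mechanism feasible at ceiling $k$ gives almost every type of every agent at least as much. If $u$ depends only on the diagnosis, some mechanism feasible at ceiling $k$ has $W\ge W^{\FB}(k-k_0)$, with no need for Assumption~\ref{ass:mono} or~\ref{ass:lin}.
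\item Put $m=2k/n+n^{-1/2}$ and suppose $m\le1/16$. There is a binary environment that admits a feasible mechanism at ceiling $k_0$, has $S^{\FB}\ge(1-m)k$ at ceiling $k$, and in which every mechanism feasible at ceiling $k$ satisfies
\[
 R\ge k_0-5\sqrt m\,k,\qquad\text{and hence}\qquad S\le k-k_0+5\sqrt m\,k.
\]
If $k_0=k$, the environment can be chosen so that $R\ge(1-18m)k$ and $S\le18mk$.
\end{enumerate}
\end{theorem}

Part (i) runs the two mechanisms side by side on separate places and lets each agent take the one it prefers. In particular, advice with $2k_0<n$ places does as well as authority with $k_0$. When payoffs depend only on the diagnosis, the comparison with first best allows private information of any dimension.

Since $m\to0$ whenever $k/n\to0$, part (ii) shows that the deduction of $k_0$ places is asymptotically exact under scarcity. It also shows how far the sacrifice of beneficial use can go. With $k_0=k$, a planner would fill nearly every place with a suitable agent, while every feasible form of advice fills nearly every place with an unsuitable one. For $k\ge\sqrt n$, the attainable share of beneficial use is $O(k/n)$. This order is sharp, because Theorem~\ref{thm:price} always provides $S\ge W/u_+\ge\gamma_{n,k}S^{\FB}$.

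\section{Richer beliefs under an expected ceiling}
\label{sec:expected}

Linearity fails for general private signals about a real-valued benefit. We can dispense with it when the ceiling applies to expected use, as it would in a continuum of agents. Fix $\kappa\in(0,1)$. In this section, feasibility requires \eqref{eq:IC} and $\E\sum_ia_i\le\kappa n$, and $W^{\FB}$ is the planner's welfare under the same constraint on use.

\begin{assumption}[Ordered signals]
\label{ass:mlr}
The diagnosis lies in $(0,1)$, and $u=u(s)$ is nondecreasing. Each $G(\cdot\mid t)$ has a positive density $f(\cdot\mid t)$, and $f(s\mid r)/f(s\mid t)$ is nondecreasing in $s$ whenever $r>t$.
\end{assumption}

\begin{theorem}[The price under an expected ceiling]
\label{thm:expected}
Suppose that Assumption~\ref{ass:mlr} holds, or that Assumptions~\ref{ass:mono} and~\ref{ass:lin} both hold. If a feasible mechanism exists, then one attains $W\ge\gamma(\kappa)W^{\FB}$. No larger constant is valid, even among binary environments.
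\end{theorem}

The new difficulty is that an option meant for a high type might attract low types by allowing use at small positive benefits. We first move each high type's use toward the most extreme gains and losses, keeping its utility fixed. High types may then choose different options than before. Under an expected ceiling this does no damage, because a place has been set aside for each of them.

\section{When a noisy advisor can coordinate use}
\label{sec:noisy}

Our guarantees presuppose a feasible mechanism. For a decisive diagnosis, \citet[Section~6]{Kuwahara2026} shows that one exists at some positive benefit exactly when the lowest belief odds among $k$ suitable agents have a finite mean. We give the counterpart for a noisy diagnosis, returning to the realized ceiling.

In Example~\ref{ex:noisy}, suppose $f_1>0$. Let $\Lambda=f_0(s)/f_1(s)$ with $s$ drawn from $f_1$, and let $V=\min_{j\le k}t_j/(1-t_j)$.

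\begin{proposition}[Coordination with a noisy diagnosis]
\label{prop:noisy}
A mechanism feasible at ceiling $k$ exists for some $u_+/u_->0$ if and only if, for some $\varepsilon_0>0$,
\begin{equation}
 \E(\varepsilon_0V-z)_+\le\E(\Lambda-z)_+\qquad\text{for all }z\ge0.
 \label{eq:icx}
\end{equation}
In particular, suppose each agent and the advisor observe the indicator of suitability with independent normal errors, of precisions $\lambda_{\mathrm{own}}$ and $\lambda_{\mathrm{adv}}$. Then \eqref{eq:icx} holds for some $\varepsilon_0$ exactly when $k\lambda_{\mathrm{adv}}\ge\lambda_{\mathrm{own}}$.
\end{proposition}

The advisor must be able to produce bad news strong enough to dissuade the least confident of $k$ agents. She need not be better informed than any of them. With normal errors and a sufficiently small benefit, a $k$th of their precision is enough. With less, coordination fails at every positive benefit.

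\section{Conclusion}

In monotone linear environments, the worst-case share of first-best welfare under voluntary advice is exactly $\gamma_{n,k}$. When places are scarce, eliciting beliefs can turn almost all capacity over to harmful use. The loss never exceeds what an authority would lose by giving up the smallest number of places that advice can manage. For a policy maker, the distance between the chosen ceiling and that minimum is therefore what protects the value of advice.

We have not described the optimal mechanism for each distribution. We also do not know whether Theorem~\ref{thm:price}(ii) holds under a realized ceiling when Assumption~\ref{ass:mlr} replaces linearity.

\appendix
\section{Proofs of the guarantees}
\label{app:guarantee}

\subsection{Two lemmas}

\begin{lemma}
\label{lem:reverse}
Under Assumption~\ref{ass:lin}, suppose $U(r;x)\ge\max\{0,U(r;\one)\}$ for some type $r$. Then $U(t;\one-x)\le\max\{0,U(t;\one)\}$ for every type $t$.
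\end{lemma}

\begin{proof}
If $t\le r$, then $U(t;\one-x)\le U(r;\one-x)\le0$. If $t\ge r$, then $U(t;x)\ge U(r;x)\ge0$, so $U(t;\one-x)\le U(t;\one)$.
\end{proof}

To treat both kinds of ceiling together, let $\beta$ be given by \eqref{eq:beta} for a realized ceiling and by $\beta(\eta)=1\{\eta<\kappa\}$ for an expected ceiling. Define $h_t$, $g_t$, and $\underline U$ from $\beta$ as in Section~\ref{sec:price}. Note that $h_t(s)$ is nondecreasing in both $t$ and $s$. Put
\[
 H(\eta)=n\int_0^\eta\beta,\qquad
 \psi(\eta)=\frac{H(1)-H(\eta)}{1-\eta},\qquad \psi(1)=0.
\]
Thus $H(\eta)=\E\min\{k,\Bin(n,\eta)\}$ in the first case and $H(\eta)=n\min\{\eta,\kappa\}$ in the second. Since $H$ is concave, $\psi$ is nonincreasing.

\begin{lemma}
\label{lem:welfare}
Under Assumption~\ref{ass:mono}, with $\mu_c=\rho\{u>c\}$,
\[
 n\int\underline U\,dF\ge\int_0^\infty\!\int_0^{\mu_c}\psi(\eta)\,d\eta\,dc.
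\]
\end{lemma}

\begin{proof}
The left side equals $\int_0^\infty J_c\,dc$, where $J_c=n\int_{\{u>c\}}\beta(1-C)\,d\rho$. Fix $c\ge0$. The upper quantiles $q=1-F(t)$ and $\xi=1-G(s\mid t)$ are independent and uniform under $\rho$. Stochastic dominance gives
\[
 C(t,s)=\int_{t'\le t}G(s\mid t')\,dF(t')\ge(1-q)(1-\xi).
\]
By Assumption~\ref{ass:mono}, the event $\{u>c\}$ agrees almost surely with $\{\xi\le\pi(q)\}$ for a nonincreasing function $\pi$ with $\int_0^1\pi=\mu_c$. Write $e(q)=q+(1-q)\pi(q)$, so that $1-e=(1-q)(1-\pi)$. Then
\begin{align*}
 J_c&\ge n\int_0^1\!\int_0^{\pi(q)}\beta\big(q+(1-q)\xi\big)\,d\xi\,dq
 =\int_0^1\frac{H(e(q))-H(q)}{1-q}\,dq\\
 &=\int_0^1\psi(q)\,dq-\int_0^1[1-\pi(q)]\,\psi(e(q))\,dq.
\end{align*}
Now let $\nu(q)=q+\int_q^1\pi$. This function rises from $\mu_c$ to $1$ with derivative $1-\pi$. It satisfies $\nu\le e$ because $\pi$ is nonincreasing. The last integral is therefore at most $\int_0^1\psi(\nu)\nu'\,dq=\int_{\mu_c}^1\psi$. Hence $J_c\ge\int_0^{\mu_c}\psi$.
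\end{proof}

\subsection{Proof of Theorem~\ref{thm:price}(i)--(ii)}

\begin{proof}[Proof of part (i)]
Take a symmetric feasible mechanism with options $x_r$. Let $T^*$ be a Borel set of full measure on which \eqref{eq:IC} holds, and put
\begin{equation}
 D=\{t\in T^*:U(t;x_t)<\underline U(t)\}.
 \label{eq:D}
\end{equation}
If $D$ is empty, we are done. Otherwise let $\tau=\sup D$, which may be the upper end of $T$. The definitions of $C(\tau,\cdot)$ and $h_\tau$ apply in that case too. Call a report \emph{low} if it is below $\tau$, and \emph{high} if it is above $\tau$ and in $T^*$. The remaining reports form a null set.

\emph{The new mechanism.} Run the original mechanism on the full profile of reports and diagnoses, and pass its recommendations to the agents with high reports. Recommend use to an agent $i$ with a low report exactly when $u(r_i,s_i)>0$ and at most $k-1$ other agents $j$ have $r_j\ge\tau$ or $s_j\ge s_i$. Recommend nonuse after all remaining reports. Since $F$ and $G$ are atomless, the new options are
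\[
 w_r=x_r\quad(r\text{ high}),\qquad
 w_r=h_\tau\,1\{u(r,\cdot)>0\}\quad(r\text{ low}),\qquad
 w_r=\zero\quad\text{otherwise}.
\]

\emph{Capacity.} If no low agent is selected, the users are among those of the original mechanism. Otherwise consider a selected low agent with the smallest diagnosis. Every other selected agent is high or has a weakly larger diagnosis, so there are at most $k-1$ of them.

\emph{Floors.} Let $U_\tau(t)=\int\max\{u(t,s),0\}\,h_\tau(s)\,G(ds\mid t)$. This is the largest value of $U(t;x)$ over options $x\le h_\tau$. Monotonicity of $h_t$ in $t$ and the definition of $\tau$ give
\begin{equation}
 U(t;w_t)=U_\tau(t)\ge\underline U(t)\quad(t\text{ low}),\qquad
 U(t;w_t)\ge\underline U(t)\ge U_\tau(t)\quad(t\text{ high}).
 \label{eq:floors}
\end{equation}
So every low or high type receives its floor.

\emph{Incentives.} By \eqref{eq:floors}, no such type prefers $\zero$ or the option of a low report. A high type prefers neither $\one$ nor another high option, by the original constraints.

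Fix a low type $t$ and choose $d\in D$ with $d>t$. Then $g_d\le h_\tau$, so $U(\cdot\,;g_d)\le U_\tau$. For any high $r$,
\[
 U(d;x_r)\le U(d;x_d)<U(d;g_d),\qquad
 U(r;x_r)\ge U_\tau(r)\ge U(r;g_d).
\]
The affine function $U(\cdot\,;x_r)-U(\cdot\,;g_d)$ is thus negative at $d$ and nonnegative at $r>d$. It is therefore negative at $t<d$, which gives $U(t;x_r)<U_\tau(t)$. Likewise $U(d;\one)\le U(d;x_d)<U(d;g_d)$, so
\[
 U(t;\one-g_d)\le U(d;\one-g_d)<0,
\]
and hence $U(t;\one)<U_\tau(t)$.

Finally, we have shown that $U(r;w_r)\ge\max\{0,U(r;\one)\}$ for every low or high $r$. By Lemma~\ref{lem:reverse}, reversing $w_r$ is no better than a constant action. Reversing $\zero$ is itself a constant action. This proves \eqref{eq:IC}.
\end{proof}

\begin{proof}[Proof of part (ii)]
Expanding $k-H(\eta)=\E(k-\Bin(n,\eta))_+$ gives
\[
 \psi(\eta)=\sum_{j=1}^k\frac{k-j+1}{n-j+1}\cdot n\binom{n-1}{j-1}\eta^{j-1}(1-\eta)^{n-j}.
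\]
The second factor in the $j$th term is the derivative of $\Pr\{\Bin(n,\eta)\ge j\}$. Therefore
\begin{equation}
 \int_0^\mu\psi=\sum_{j=1}^k\frac{k-j+1}{n-j+1}\Pr\{\Bin(n,\mu)\ge j\},
 \qquad \int_0^1\psi=k\gamma_{n,k}.
 \label{eq:psiint}
\end{equation}
Since $\Pr\{\Bin(n,\mu_c)\ge j\}=\Pr\{u_{(j)}^+>c\}$, Lemma~\ref{lem:welfare} gives the first inequality. Both $(k-j+1)/(n-j+1)$ and $\E u_{(j)}^+$ are nonincreasing in $j$, so Chebyshev's sum inequality gives the second.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:places}(i)}

\begin{proof}
Let $x_{i,r}$ be the options of a mechanism feasible at $k_0$, and let $y_{i,r}$ be those of the assignment mechanism. Let $T^*$ be a Borel set of full measure on which both mechanisms' incentive constraints hold. Run both on the full profile. If $r_i\in T^*$, give agent $i$ the assignment mechanism's recommendation when $U(r_i;y_{i,r_i})>U(r_i;x_{i,r_i})$, and the other recommendation otherwise. If $r_i\notin T^*$, recommend nonuse. At most $k_0+(k-k_0)$ agents are selected.

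A type $t\in T^*$ obtains $\max\{U(t;x_{i,t}),U(t;y_{i,t})\}$. This is at least the value of every option in either mechanism, and at least $\max\{0,U(t;\one)\}$. Under Assumption~\ref{ass:lin}, Lemma~\ref{lem:reverse} rules out reversal.

If $u$ depends only on $s$, let the assignment mechanism ignore reports and implement first best with $k-k_0$ places. Its options have nonnegative value to every type, so reversing them yields at most $U(t;\one)$. Reversing any $x_{i,r}$ is ruled out by the original constraints. This argument uses no structure on the type space.
\end{proof}

\subsection{Proof of the guarantee in Theorem~\ref{thm:expected}}

\begin{proof}
Assumption~\ref{ass:mlr} implies Assumption~\ref{ass:mono}, so Lemma~\ref{lem:welfare} applies in both cases. Here $\psi$ is nonincreasing, vanishes above $\kappa$, and has $\int_0^\kappa\psi=n\kappa\gamma(\kappa)$. Thus $\int_0^\mu\psi\ge\gamma(\kappa)H(\mu)$. Since $W^{\FB}=\int_0^\infty H(\mu_c)\,dc$, it suffices to find a feasible mechanism that delivers the floors. Recommendations can be drawn independently across agents, so we need only specify the options.

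Start from a symmetric feasible mechanism and define $D$ by \eqref{eq:D}. We may assume $D$ is nonempty. Define $\tau$ and low and high reports as before. Types in $D$ have positive floors, so $F(\tau)>1-\kappa$. If every low type takes an option bounded by $h_\tau$, expected use per agent is at most
\[
 1-F(\tau)+\rho\{t\le\tau,\ C(\tau,s)>1-\kappa\}
 =1-F(\tau)+F(\tau)-(1-\kappa)=\kappa,
\]
whatever the other types do. Under Assumptions~\ref{ass:mono} and~\ref{ass:lin}, the options $w_r$ in the proof of Theorem~\ref{thm:price}(i) therefore work without change.

Now impose Assumption~\ref{ass:mlr}. We use the following fact:
\begin{equation}
 \begin{gathered}
 \text{if }\varphi\le0\text{ below some point and }\varphi\ge0\text{ above it, then}\\
 \int\varphi f(\cdot\mid r)\le0\ \Longrightarrow\ \int\varphi f(\cdot\mid t)\le0\quad\text{for all }t<r.
 \end{gathered}
 \label{eq:sc}
\end{equation}
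Indeed, if the point is interior and $\ell$ is the value there of the nonincreasing ratio $f(\cdot\mid t)/f(\cdot\mid r)$, then $\varphi f(\cdot\mid t)\le\ell\varphi f(\cdot\mid r)$. The case of a boundary point is immediate. In particular, for every option $x$, if $U(r;x)\le0$ then $U(t;x)\le0$ for all $t<r$.

Put $g=h_\tau1\{u>0\}$, the indicator of an upper interval. For each high $r$, let $\hat x_r$ be the indicator of $(0,a)\cup(b,1)$, where $(0,a)\subset\{u<0\}$ and $(b,1)\subset\{u>0\}$. Choose $a$ and $b$ so that type $r$ has the same expected loss and the same expected gain as under $x_r$. Applying \eqref{eq:sc} to $u(\hat x_r-x_r)$, separately on $\{u<0\}$ and on $\{u>0\}$, gives
\[
 U(t;\hat x_r)\le U(t;x_r)\qquad(t<r).
\]
Type $r$'s expected gain under $\hat x_r$ is at least $U(r;x_r)\ge\underline U(r)\ge U(r;g)$. Both gains come from upper intervals, so $\hat x_r\ge g$ almost everywhere.

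Fix a low $t$ and choose $d\in D$ with $d>t$. We have $U(d;x_d)<U(d;g_d)\le U(d;g)$. Consequently
\[
 U(d;\hat x_r-g)<0,\qquad U(d;\one-g)<0,\qquad U(r;\one-\hat x_r)\le0,
\]
where the last inequality is type $r$'s original constraint. By \eqref{eq:sc}, all three options have nonpositive value to type $t$. Since $U(t;g)\ge0$, type $t$ weakly prefers $g$ to each of $\zero$, $\one$, $\one-g$, $\hat x_r$, and $\one-\hat x_r$.

Let $\mathcal X$ consist of $\zero$, $g$, the options $\hat x_r$, their limits as the endpoints $(a,b)$ converge, and the complements of all these. It is compactly parametrized by endpoints, and values are continuous in the endpoints. Give every low report the option $g$. Give every other report a Borel selection from that type's favorite options in $\mathcal X$; such a selection exists by the measurable maximum theorem. Every type then receives a favorite element of a set that contains $\zero$ and is closed under reversal, so \eqref{eq:IC} holds. Low types receive $U(t;g)\ge\underline U(t)$, and high types receive at least $U(r;\hat x_r)\ge\underline U(r)$.
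\end{proof}

\section{Proofs of tightness}
\label{app:worst}

\subsection{Constructing binary environments}

In a binary environment, set $u_+=1$ and $u_-=1/\varepsilon$. Call $z=\varepsilon t/(1-t)$ the \emph{index} of type $t$. If an option has average use probability $x$ when suitable and $y$ when unsuitable, its value is a positive multiple of $zx-y$. The next lemma is the threshold representation of \citet[Theorem~2(i)]{Kuwahara2026}. We include a proof because we also need it under an expected ceiling.

\begin{lemma}
\label{lem:threshold}
For any symmetric incentive-compatible mechanism in a binary environment, there is a random variable $Z\ge0$ with $\E Z\le1$ such that, for almost every type,
\begin{equation}
 x(z)=\Pr\{Z\le z\},\qquad y(z)=\E\big[Z\,1\{Z\le z\}\big].
 \label{eq:threshold}
\end{equation}
Conversely, for any such $Z$, these options satisfy \eqref{eq:IC} and $y\le x$.
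\end{lemma}

\begin{proof}
Let $\Upsilon(z)$ be the supremum of $zx-y$ over the mechanism's options. It is convex, has slopes in $[0,1]$, and is at most $z$. By \eqref{eq:IC} and full support, $\Upsilon(z)\ge\max\{0,z-1\}$ on a dense set, and hence everywhere. Its right derivative is therefore the distribution function of some $Z\ge0$, with $\Upsilon(z)=\E(z-Z)_+$ and $\E Z=\lim_{z\to\infty}[z-\Upsilon(z)]\le1$. Since $F$ is atomless, $\Upsilon$ is differentiable at almost every type. For such a type, optimality gives $x=\Upsilon'$ and $y=z\Upsilon'-\Upsilon$, which is \eqref{eq:threshold}.

Conversely, index $z$ obtains $\E[(z-Z)1\{Z\le r\}]$ by reporting index $r$. This is largest at $r=z$, where it is at least $\max\{0,z-1\}$. Lemma~\ref{lem:reverse} rules out reversal. Finally, $y\le x$ because $\E[Z\mid Z\le z]\le\E Z\le1$.
\end{proof}

Fix a ceiling and let $B$ satisfy $\Pr\{B>q\}=\beta(q)$. For a realized ceiling $k$, the variable $B$ has the Beta$(k,n-k)$ distribution, with a bounded density, mean $k/n$, and variance at most $k/n^2$. For an expected ceiling, $B=\kappa$.

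\begin{lemma}
\label{lem:limit}
Let $z:[0,1]\to[0,\infty)$ be nonincreasing, positive and continuous on $[0,1)$, with $z(1)=0$ and $\E z(B)=1$. Fix $\varepsilon>0$, and put $p=z/(z+\varepsilon)$ and $\mu=\int_0^1p$. There are binary environments, indexed by $\sigma\in(0,1/2)$, with the following properties.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item Each admits a feasible mechanism at the given ceiling, and the mean belief tends to $\mu$ as $\sigma\to0$.
\item For any sequence $\sigma\to0$ and any incentive-compatible mechanisms in these environments, there are a subsequence and a random variable $A\in[0,1]$ with $\E z(A)\le1$ such that
\[
 \lim S=n\E\int_0^Ap,\qquad
 \liminf R\ge n\E\Big[z(A)\int_0^A(1-p)\Big].
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Define $z_\sigma(q)=a_\sigma z(q)[(1-q)/q]^\sigma$, where $a_\sigma$ is chosen so that $\E z_\sigma(B)=1$. Dominated convergence gives $a_\sigma\to1$. The function $z_\sigma$ is a continuous decreasing bijection from $(0,1)$ to $(0,\infty)$. Let beliefs be $p_\sigma(q)=z_\sigma(q)/[z_\sigma(q)+\varepsilon]$ with $q$ uniform. They are atomless, have full support, and have index $z_\sigma(q)$. Also $p_\sigma\to p$ in $L^1$.

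For part (i), apply Lemma~\ref{lem:threshold} with $Z=z_\sigma(B)$. Under a realized ceiling, the type at upper quantile $q$ has $y\le x=\beta(q)$. This is its probability of being among the $k$ highest reports. Select those reports, keep the suitable agents, and keep each unsuitable one with probability $y/x$. Under an expected ceiling, only types with $q\le\kappa$ ever use the resource.

For part (ii), symmetrize and write the variable in Lemma~\ref{lem:threshold} as $z_\sigma(A_\sigma)$ with $A_\sigma\in(0,1]$. Fubini's theorem gives
\[
 S=n\E\int_0^{A_\sigma}p_\sigma,\qquad
 R=n\E\Big[z_\sigma(A_\sigma)\int_0^{A_\sigma}(1-p_\sigma)\Big].
\]
By compactness and Skorokhod's representation, we may assume $A_\sigma\to A$ almost surely along a subsequence. Then $\liminf z_\sigma(A_\sigma)\ge z(A)$. For $A\in(0,1)$ this follows from locally uniform convergence. For $A=0$ the factor $[(1-A_\sigma)/A_\sigma]^\sigma$ is eventually at least one, and for $A=1$ the claim is trivial. Fatou's lemma gives $\E z(A)\le1$ and the bound on $R$. Bounded convergence gives the limit of $S$.
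\end{proof}

\subsection{Proof of Theorem~\ref{thm:price}(iii) and of tightness in Theorem~\ref{thm:expected}}

\begin{proof}
Fix $\delta>0$ and apply Lemma~\ref{lem:limit} with $z(q)=(1-q)^{1+\delta}/\E(1-B)^{1+\delta}$. Take any sequence of feasible mechanisms and a subsequence as in the lemma. Either kind of ceiling implies $S\le n\E B$. Since $\int_0^Ap\ge A-(1-\mu)$, we obtain
\begin{equation}
 \E A\le\E B+1-\mu,\qquad \E(1-A)^{1+\delta}\le\E(1-B)^{1+\delta}.
 \label{eq:moments}
\end{equation}
Now $W=S-R/\varepsilon$ and $(1-p)/\varepsilon=p/z$. Therefore
\[
 \limsup W\le n\E\int_0^Ap(q)\Big[1-\frac{z(A)}{z(q)}\Big]dq\le n\E w_\delta(A),
\]
where
\[
 w_\delta(a)=\int_0^a\Big[1-\Big(\frac{1-a}{1-q}\Big)^{1+\delta}\Big]dq
 =\Big(1+\frac1\delta\Big)a+\frac{(1-a)^{1+\delta}}\delta-\frac1\delta.
\]
The two nonconstant terms have positive coefficients, so \eqref{eq:moments} yields
\[
 \limsup W\le n\E w_\delta(B)+n(1+1/\delta)(1-\mu).
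\]
Because the sequence was arbitrary, this also bounds the upper limit, as $\sigma\to0$, of the supremum of welfare over feasible mechanisms. First-best welfare tends to $H(\mu)$.

Next let $\varepsilon\to0$, so that $\mu\to1$ and $H(\mu)\to H(1)$. Finally let $\delta\to0$. Then $w_\delta(a)$ converges boundedly to $a+(1-a)\ln(1-a)=\int_0^a\ln\frac1{1-q}\,dq$. By Fubini's theorem,
\[
 n\E w_\delta(B)\longrightarrow n\int_0^1\beta(q)\ln\frac1{1-q}\,dq=\int_0^1\psi.
\]
By \eqref{eq:psiint}, this limit is $\gamma_{n,k}H(1)$ for a realized ceiling. It is $\gamma(\kappa)H(1)$ for an expected ceiling. Choosing $\delta$, then $\varepsilon$, then $\sigma$ small enough proves both claims.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:places}(ii)}

\begin{proof}
Let $B$ correspond to the ceiling $k_0$, and write $\kappa_0=k_0/n\le m/2$. Define $z(1)=0$ and
\[
 z(q)=\frac c{m+\min\{q,m\}}\quad(q<1),
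\]
where $c\in[m,2m]$ is chosen so that $\E z(B)=1$.

We first bound $c$ from below. For $b\in[0,1]$ and $\Delta=b-\kappa_0$,
\[
 \frac{m+\kappa_0}{m+\min\{b,m\}}\le1-\frac{\Delta-\Delta^2/m}{m+\kappa_0}.
\]
For $b\le m$, the left side equals $1-\Delta/(m+\kappa_0)+\Delta^2/[(m+\kappa_0)(m+b)]$, which gives the inequality. For $b\ge m$, the left side is constant and the right side is increasing, because $\Delta\ge m/2$. Taking expectations at $b=B$ gives $(m+\kappa_0)/c\le1+\Var B/[m(m+\kappa_0)]$. Since $\Var B\le\kappa_0/n$ and $m^2\ge1/n$, it follows that
\begin{equation}
 c-m\ge\kappa_0-\frac{\Var B}m\ge(1-m)\kappa_0.
 \label{eq:cbound}
\end{equation}

Fix $\lambda\in[4m,1/4]$ and choose $\varepsilon$ so that $p=\lambda$ on $[m,1)$. Because $z\le2z(m)$, we have $\lambda\le p\le2\lambda$ on $[0,1)$. For every $a\in[0,1]$,
\[
 z(a)\int_0^a(1-p)\ge(1-2\lambda)[c-mz(a)]-\frac{2m}\lambda\int_0^ap.
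\]
For $a<1$, this follows from $az(a)\ge\min\{a,m\}z(a)=c-mz(a)\ge0$. For $a=1$, the right side is at most $c-2m\le0$. Evaluate the inequality at the variable $A$ of Lemma~\ref{lem:limit}, take expectations, and use $\E z(A)\le1$ and \eqref{eq:cbound}. The result is
\[
 \liminf\Big[R+\frac{2m}\lambda S\Big]\ge(1-2\lambda)(1-m)k_0>(1-2\lambda-m)k_0.
\]
Every sequence of mechanisms has a subsequence with this property. Hence, for all small $\sigma$, every incentive-compatible mechanism satisfies
\begin{equation}
 R\ge(1-2\lambda-m)k_0-\frac{2m}\lambda S.
 \label{eq:harm}
\end{equation}

Feasibility at ceiling $k$ implies $S+R\le k$. With $\lambda=\sqrt m$, inequality \eqref{eq:harm} gives $R\ge k_0-5\sqrt m\,k$. With $k_0=k$ and $\lambda=4m$, it gives $R\ge(1-9m)k-(k-R)/2$, that is, $R\ge(1-18m)k$.

In either case $\mu\ge4m$. For small $\sigma$, the number $N$ of suitable agents therefore has mean $M\ge3mn=6k+3\sqrt n$. Chebyshev's inequality gives
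\[
 \Pr\{N<k\}\le\frac M{(M-k)^2}\le\frac{36}{25M}\le m,
\]
so $S^{\FB}\ge(1-m)k$.
\end{proof}

\section{Proof of Proposition~\ref{prop:noisy}}

\begin{proof}
Write $\varepsilon=u_+/u_-$, and again index type $t$ by $z=\varepsilon t/(1-t)$. Up to a positive affine transformation, this type values an option $x$ at $\int(1-x)(f_0-zf_1)$.

\emph{Necessity.} We adapt the counting argument of \citet[Section~6]{Kuwahara2026}. Take a symmetric feasible mechanism, and let $N(z)$ be the supremum of the preceding expression over $\one$ and the mechanism's options. Then $N$ is convex and nonincreasing, and $0\le N(z)\le\E(\Lambda-z)_+$. For almost every type $z'$, let $a(z')$ be its probability of nonuse when suitable. By \eqref{eq:IC}, $-a(z')$ is a subgradient of $N$ at $z'$. Thus $a(z')\le-N'_+(z)$ for $z<z'$, where $N'_+$ is the right derivative.

Let $P(z)$ be the probability that an agent is suitable and has index above $z$. With probability $P(z)^{k+1}$, the first $k+1$ agents all have this property, and at least one of them forgoes use. Hence $-(k+1)P(z)N'_+(z)\ge P(z)^{k+1}$. Let $\mu$ be the mean belief. Higher types are more often suitable, so $P(z)^k\ge\mu^k\Pr\{\varepsilon V>z\}$. Setting $c=\mu^k/(k+1)\le1$ and integrating from $z$ to infinity gives
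\[
 \E(\Lambda-z)_+\ge N(z)\ge c\,\E(\varepsilon V-z)_+\ge\E(c\varepsilon V-z)_+.
\]

\emph{Sufficiency.} Put $K=2\binom{n-1}k$ and $\varepsilon=\varepsilon_0/(2K)$. Let $Y\ge0$ have tail $\Pr\{Y>y\}=\min\{1,K\Pr\{2\varepsilon V>y\}\}$ for $y\ge0$. Then
\[
 \E(Y-y)_+\le\E(\varepsilon_0V-Ky)_+\le\E(\Lambda-y)_+\qquad(y\ge0).
\]
For nonnegative integrable variables, these inequalities imply that there is a coupling with $\E[\Lambda\mid Y]\ge Y$ \citep{Strassen1965}.

Consider the following experiment. With probability $1/2$, generate $Y$ from the diagnosis through this coupling. Otherwise draw the message from the law of $Y$, independently of the diagnosis. A message $y$ has likelihood ratio
\[
 \ell(y)=\frac{1+\E[\Lambda\mid Y=y]}2\ge\frac{1+y}2
\]
in favor of unsuitability. Give index $z$ the option of using the resource exactly when $\ell<z$. Each type thus receives a best response to one fixed experiment, so \eqref{eq:IC} holds.

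Types with $z\le1/2$ never use the resource. For $z>1/2$, Markov's inequality and \eqref{eq:icx} at zero give $K\Pr\{\varepsilon V>z\}\le\varepsilon_0\E V\le1$. Let $q$ be the probability that an opponent's index exceeds $z$. At every diagnosis, the probability of nonuse is at least
\[
 \tfrac12\Pr\{Y>2z\}=\binom{n-1}kq^k\ge1-\beta(q),
\]
by the union bound. Every option is therefore at most $\beta(q)$ pointwise. Selecting the $k$ highest reports and discarding selections at random implements these options within the ceiling.

\emph{Normal errors.} An agent's log odds are a mixture of two normal variables with variance $\lambda_{\mathrm{own}}$, and $\ln\Lambda$ is normal with variance $\lambda_{\mathrm{adv}}$. Uniformly over $y\ge0$,
\[
 \ln\Pr\{\ln V>y\}=-\frac{ky^2}{2\lambda_{\mathrm{own}}}+O(1+y),\qquad
 \ln\Pr\{\ln\Lambda>y\}=-\frac{y^2}{2\lambda_{\mathrm{adv}}}+O(1+y).
\]
The logarithms of $\E(V-e^y)_+$ and $\E(\Lambda-e^y)_+$ have the same expansions. If $k\lambda_{\mathrm{adv}}<\lambda_{\mathrm{own}}$, then \eqref{eq:icx} fails at large $z$ for every $\varepsilon_0$.

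Otherwise, replacing $V$ by $\varepsilon_0V$ replaces $y$ by $y+\ln(1/\varepsilon_0)$ in the first expansion. For small $\varepsilon_0$, this gives $\Pr\{\varepsilon_0V>z\}\le\Pr\{\Lambda>z\}$ for all $z\ge1$, and hence \eqref{eq:icx} on that range. Taking also $\varepsilon_0\E V\le\E(\Lambda-1)_+$ covers $z\le1$.
\end{proof}

\end{document}
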